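\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CD}{\mathit{CD}}
\newcommand{\CDP}{\mathit{CDP}}
\newcommand{\GC}{\mathit{GC}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\bub}[1]{\langle #1\rangle}

\title{Frame Assignments for Link Floer Homology by Counting Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao recently defined a second Steenrod square on the full grid complex of a link. The construction rests on the assertion that the one-dimensional Manolescu-Sarkar moduli spaces have a coherent framing, called a frame assignment. We replace the case analysis behind this assertion by one Euler characteristic count. The count shows that the assertion is false as stated for grids of size at least three, and that it becomes true once the framing of one annulus may depend on the parity of the $U$-exponent. The framed $1$-flow category and the algorithm for $Sq^2$ follow, for every grid, from one explicit linear system.
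\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology (\cite{OS}, \cite{Ra}, \cite{OS2}) is the version of Heegaard Floer homology for knots and links. For a link in $S^3$ it can be computed by counting rectangles in an $n\times n$ grid diagram (\cite{MOS}, \cite{MOST}, \cite{OSS}).

Following the program of Cohen-Jones-Segal (\cite{CJS}), Manolescu-Sarkar (\cite{MS}) refined the grid complex to a spectrum, under the restriction that domains avoid one marking. They build framed moduli spaces one dimension at a time, and the obstructions are cochains on a complex of domains with partitions. For the \textit{full grid}, where no marking is blocked, this complex $\CDP_*$ has additional homology (\cite{T1}), so the obstructions need not vanish.

The square $Sq^2$ requires only a framed $1$-flow category in the sense of Lobb-Orson-Schütz (\cite{LOS}). Once signs are chosen, only one obstruction matters for this purpose, a $\Z/2$-valued $3$-cocycle $\ob_2$ on $\CDP_*$. A \textit{frame assignment} is a $2$-cochain $f$ with $\delta f=\ob_2$. Tao's main theorem \cite[Theorem 1.1]{T2} asserts that one exists, on the basis of computations of loops in special orthogonal groups for nine types of moduli space.

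This paper determines the class of $\ob_2$ by a much shorter method. We do not prove Tao's theorem as stated, because the method shows that it is false.

\begin{theorem}\label{thmno}
If $n\geq 3$, then $\ob_2$ is not a coboundary on $\CDP_*$. The equation $\delta f=\ob_2$ cannot even be satisfied on all triples without bubbles.
\end{theorem}

The necessary correction is small. The grid complex has a basis of monomials $U^{\vec k}x$, and a cochain on $\CDP_*$ frames a moduli space in the same way for every $\vec k$. A \textit{twisted} frame assignment (Definition \ref{deftwist}) is a coherent framing which may depend on the parity of $|\vec k|=k_1+\dots+k_n$.

\begin{theorem}\label{thmtwist}
For every $n\geq 2$, a twisted frame assignment on $\CDP_*$ exists. It can be chosen so that only the framing of the vertical annulus through $O_1$ depends on the parity.
\end{theorem}

A framed $1$-flow category is not required to be invariant under $U$. The intended application, \cite[Theorem 1.3]{T2}, therefore survives, and our proof of it is purely combinatorial.

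\begin{theorem}\label{thmflow}
For every $n\geq 2$, the full grid complex comes from a framed $1$-flow category. Its framing is computed by solving the linear system $(\ref{eqsystem})$, which has one unknown for each positive domain of index $2$. Hence the minus, plus and hat grid complexes have an algorithmically computable $Sq^2$.
\end{theorem}

\begin{remark}
We do not decide whether an untwisted frame assignment exists for $n=2$, and we do not address invariance under grid moves. The results of \cite{MS} are unaffected, since the twisted annulus does not occur when $O_1$ is blocked.
\end{remark}

The main new step is Lemma \ref{lemeuler}, which uses the fact that the Euler characteristic of an orientable surface has the parity of its number of boundary circles. Several other ingredients are borrowed. The gluing of rows to columns is from \cite{MS}, the filtrations in Section 3 are adapted from \cite{MS} and \cite{T1}, and the underlying $1$-flow category is that of \cite{T2}. The formula for the class of a framed polygon is from \cite{LS} and \cite{LOS}. We rederive it by lifting to a Clifford algebra, a device taken from \cite{T2}.

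\textbf{Organization of the paper.} In Section 2, we recall the grid moduli spaces and define twisted frame assignments. \\ In Section 3, we treat cochains as elements of an algebra and compute its cohomology. \\ In Section 4, we carry out the Euler characteristic count. \\ In Section 5, we compare the count with $\ob_2$ and prove Theorems \ref{thmno} and \ref{thmtwist}. \\ In Section 6, we prove Theorem \ref{thmflow}. \\ Section 7 works out the $2\times2$ grid.

\section{Grid Domains and Their Moduli Spaces}

All coefficients are in $\F=\Z/2$. We use the following standard facts; see \cite{MOS}, \cite{OSS} and \cite[Section 2]{MS}.

\begin{itemize}
\item The row and the column through the marking $O_j$ are $H_j$ and $V_j$. These $2n$ regions are the \textit{annuli}.

\item A \textit{domain} will always mean a positive domain from a specified generator $x$ to a specified generator $y$. It may cover any marking. We write $c_x$ for the constant domain, $*$ for concatenation, and $\OO(D)$ for the vector of multiplicities at the $O_j$.

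\item The Maslov index is additive, and a domain of index $k$ is a concatenation of $k$ empty rectangles. The lower left and upper right corners of a rectangle belong to its initial generator. The letters $R,S$ always denote empty rectangles.

\item Each annulus is an index $2$ domain from any generator to itself, with exactly one decomposition $R*S$. Every other index $2$ domain has exactly two.

\item We fix a sign assignment $s$. Thus $s(R)+s(S)$ is $0$ if $R*S$ is a row, is $1$ if $R*S$ is a column, and takes different values on the two decompositions of any other index $2$ domain.

\item $\GC^-$ is the free $\F[U_1,\dots,U_n]$-module on the generators, where each $U_j$ has grading $-2$. Each rectangle $R$ from $x$ to $y$ contributes $U^{\OO(R)}y$ to $\partial x$, regardless of the $X$ markings. The homology is $\mathit{HF}^-(S^3)=\F[U]$, with every $U_j$ acting as $U$.
\end{itemize}

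The complex $\CDP_*$ has a basis of triples $(D,\vec N,\vec\lambda)$, where $D$ is a domain and $\lambda_j$ is an ordered partition of the number $N_j\geq0$ of bubbles of type $j$. The grading is the index of $D$ plus the total number of parts. The differential is the sum, with multiplicity, of all ways to do one of the following:
\begin{itemize}
\item[(I)] remove a rectangle from the front or the back of $D$;
\item[(II)] remove $H_j$ or $V_j$ from $D$ and insert a part $1$ into $\lambda_j$;
\item[(III)] merge two adjacent parts of some $\lambda_j$;
\item[(IV)] delete the first or the last part of some $\lambda_j$.
\end{itemize}
The complex $\CD_*$ is spanned by the domains, with the Type I differential only.

A triple of grading $k$ labels a moduli space of dimension $k-1$. Frame the points according to $s$, giving the bubble points their positive framing. Fix reference framings of the intervals, such as the preferred ones of \cite{T2}. Each triple $T$ of grading $3$ then has a framed smoothed boundary $\partial'\M(T)$, and $\ob_2(T)\in\Omega_1^{\mathrm{fr}}=\F$ is its framed cobordism class. Changing the framings of the intervals by a cochain $f$ changes $\ob_2$ by $\delta f$. We need three features of this construction.

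\begin{itemize}
\item[(M1)] (The embedding conventions of \cite[Section 10]{MS}, adopted in \cite{T2}.) Fix a large even $d$. The point $\M(R)\in\R^d$ is framed by the standard basis, with the first vector multiplied by $(-1)^{s(R)}$.

For $E$ of index $2$, $\M(E)$ is a framed interval in $\R_+\times\R^{2d}$. It meets the boundary perpendicularly at the products $\M(R)\times\M(S)$ with $E=R*S$. If $E$ is $H_j$ or $V_j$, its other end is the interior point $\M(c_x,\vec e_j,(1))$.

For $D$ of index $3$, $\partial\M(D)\subset\R_+^2\times\R^{3d}$ consists of the products $\M(R)\times\M(E)$ on one face, the products $\M(E)\times\M(R)$ on the other, and an interval $\M(R,\vec e_j,(1))$ for each factorization $D=H_j*R$ or $D=V_j*R$. The curve $\partial'\M(D)$ is the inner edge of a framed collar of $\partial\M(D)$.

Products have product framings. At a bubble of type $j$, the spaces for $H_j$ and $V_j$ arrive from opposite sides with the same normal framing, so they can be glued.

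\item[(M2)] (\cite[Proposition 12.2]{MS}.) The cochain $\ob_2$ is a cocycle.

\item[(M3)] (The framed permutohedra of \cite[Section 13]{MS}.) The cochain $\ob_2$ vanishes on a constant domain carrying three bubbles of distinct types.
\end{itemize}

The arguments for (M2) and (M3) concern the strata of a single moduli space, and do not use the blocked marking. We use these two facts only for Theorem \ref{thmtwist}.

When a rectangle $R$, or a group of $N$ bubbles, breaks off the front of a trajectory, the $U$-exponent at the start of the remaining piece increases by $|\OO(R)|$, or by $N$. Accordingly, for a term $T'$ in the sum defining $\partial T$, put $\tau(T')=|\OO(R)|$ if it removes $R$ from the front, $\tau(T')=N$ if it deletes a first part $N$, and $\tau(T')=0$ otherwise.

\begin{definition}\label{deftwist}
A \textit{twisted frame assignment} is a pair of $2$-cochains $f^t$ on $\CDP_*$, indexed by $t\in\F$, such that
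\[\sum_{T'\text{ a term of }\partial T}f^{t+\tau(T')}(T')=\ob_2(T)\]
for all $t$ and all triples $T$ of grading $3$. A frame assignment in the sense of \cite{T2} is the case $f^0=f^1$.
\end{definition}

\section{The Algebra of Domains}

Let $\A=\bigoplus\A_k$ be the algebra with the domains as a basis, graded by index. The product of two domains is their concatenation if it is defined, and zero otherwise. Each $\A_k$ is finite-dimensional, and we identify a cochain $\phi$ on $\CD_k$ with $\sum\phi(D)D\in\A_k$. In particular $s\in\A_1$. If $\rho$ is the sum of all rectangles, the coboundary on $\CD_*$ is the derivation
\[\delta_1\phi=\rho\phi+\phi\rho.\]
We regard an annulus as an element of $\A_2$ by summing over its initial generator. These elements are central. Put $W_j=H_j+V_j$ and $W=\sum_jW_j$. Let $m$ be the sum of all index $2$ domains, and let $q=m+\sum_jH_j$ be the sum of those which are not rows. The facts about index $2$ domains in Section 2 say that
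\begin{equation}\label{eqbasic}
\rho^2=W,\qquad \delta_1s=q,\qquad\text{and hence}\qquad \delta_1q=\delta_1m=0.
\end{equation}
Multiplying each domain by its multiplicity in the square $H_j\cap V_k$ defines a derivation $\Delta_{jk}$ of $\A$. Put $\nu_{jk}=\Delta_{jk}\rho$ and $\theta=\sum_j\nu_{jj}=\sum_R|\OO(R)|R$. Applying $\Delta_{jk}$ to $\rho^2=W$ gives the usual homotopies of grid homology (compare \cite{MOST}):
\begin{equation}\label{eqnu}
\delta_1\nu_{jk}=H_j+V_k,\qquad \delta_1\theta=W.
\end{equation}
Thus all annuli are cohomologous.

A domain $D$ from $x$ to $y$ acts on $\GC^-$ by sending $x$ to $U^{\OO(D)}y$ and the other generators to zero. Write $\bar\phi$ for the action of $\phi\in\A$. Since $\bar\rho=\partial$, cocycles act by chain maps and coboundaries by nullhomotopic maps. Also $\bar H_j=\bar V_j=U_j$.

\begin{prop}\label{prophom}
The cohomology of $(\A,\delta_1)$ vanishes in odd degrees. In degree $2$ it is $\F$, generated by $V_1$.
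\end{prop}

\begin{proof}
This is known (\cite{T1}), but we include a proof. The cocycle $V_1$ is not a coboundary, because it acts on $H_*(\GC^-)$ as $U$. It now suffices to show that an iterated associated graded of $\CD_*$ has homology of rank zero in odd degrees and at most one in each even degree.

Number the rows and columns $0,\dots,n-1$. For a domain $D$ from $x$ to $y$, let $D(c,i)$ be its multiplicity on $[c,c+1]\times[i,i+1]$, and let $a_i=D(n-1,i)$. Write $x=\{(x_i,i)\}$ and $y=\{(y_i,i)\}$. The corner conditions along the horizontal circle at height $i$ give
\begin{equation}\label{eqcorner}
D(c,i)-D(c,i-1)=a_i-a_{i-1}+[x_i\leq c]-[y_i\leq c].
\end{equation}
Here $i$ is read modulo $n$, and a bracket is $1$ if its condition holds and $0$ otherwise.

Filter by $\sum a_i$. The associated graded splits according to the vector $a$, and in each summand we rotate the rows so that $a_{n-1}$ is minimal. Next filter by the total multiplicity in the last row. Now only \textit{planar} rectangles, those missing the last row and column, can be removed. A planar rectangle adds one inversion to its initial generator, so we may filter further by the number of inversions of $y$. The result splits into summands in which the last column, the last row and $y$ are fixed, and the differential removes planar rectangles from the front.

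We claim that a summand is acyclic if, for some $0\leq i\leq n-2$,
\[a_i>a_{i-1},\qquad\text{or}\qquad a_i>a_{i+1},\qquad\text{or}\qquad a\text{ is constant and }y_i>y_{i+1}.\]
Suppose that $x_i\leq c<x_{i+1}$. Equation $(\ref{eqcorner})$ at heights $i$ and $i+1$ gives
\[D(c,i)\geq a_i-a_{i-1}+[c<y_i],\qquad D(c,i)\geq a_i-a_{i+1}+[y_{i+1}\leq c].\]
In each of the three cases, one of these bounds is positive. So whenever $x_i<x_{i+1}$, the rectangle $[x_i,x_{i+1}]\times[i,i+1]$ can be removed from $D$. Its removal is a bijection from the domains of the summand with $x_i<x_{i+1}$ to those with $x_i>x_{i+1}$. After filtering by the total multiplicity outside row $i$, this bijection is the whole differential. The claim follows.

The claim covers every nonconstant $a$. If all $a_i$ equal $k$, subtracting $k$ copies of the last column lowers the grading by $2k$ and reduces us to $a=0$. The claim with rows and columns interchanged then applies unless the last row is also zero, and the third case applies unless $y$ has no inversions. In the remaining summand, $D$ is a concatenation of planar rectangles ending at a generator without inversions, so $D=c_y$. This leaves one generator in each grading $2k$.
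\end{proof}

\begin{lemma}\label{lemrigid}
Let $\phi_1,\dots,\phi_n\in\A_2$ be cocycles with $\sum_jW_j\phi_j=0$. Then they are all cohomologous. If $n\geq3$, they are coboundaries.
\end{lemma}

\begin{proof}
By Proposition \ref{prophom}, $[\phi_j]=c_j[V_1]$ for some $c_j\in\F$, so $\bar\phi_j$ acts on $\F[U]$ as $c_jU$. Applying $\Delta_{jk}$ to the relation, with $j\neq k$, gives
\[H_j\phi_j+V_k\phi_k+\sum_lW_l\,\Delta_{jk}\phi_l=0.\]
Since $\bar W_l=0$, we get $U_j\bar\phi_j=U_k\bar\phi_k$ as maps of $\GC^-$. In particular $c_j=c_k$.

If $n\geq3$, the matrix entries of $\bar\phi_1$ are therefore divisible by both $U_2$ and $U_3$. Since $\GC^-$ is free, $\bar\phi_1=U_2U_3\psi$ for a chain map $\psi$ which raises the grading by $2$. The class $1\in\F[U]$ lies in the top grading, so $\psi$ sends it to zero. Hence $c_1=0$.
\end{proof}

Finally we relate $\A$ to $\CDP_*$. Let $K_*\subset\CDP_*$ be spanned by the triples with every $N_j\leq1$. On these triples there are no Type III terms. The Type IV terms cancel in pairs, as do the two ways of enlarging $(1)$ to $(1,1)$. So $K_*$ is a subcomplex. A $k$-cochain $\phi$ on it is a family $\phi_J\in\A_{k-|J|}$, indexed by the set $J$ of bubble types present, and
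\begin{equation}\label{eqkoszul}
(\delta\phi)_J=\delta_1\phi_J+\sum_{j\notin J}W_j\,\phi_{J\cup\{j\}}.
\end{equation}

\begin{lemma}\label{lemK}
The inclusion $K_*\subset\CDP_*$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter by the index of $D$, so that only Types III and IV remain. For fixed $D$, we obtain the tensor product of $n$ copies of the normalized bar complex of the monoid $\mathbb N$. The homology of this bar complex is $\mathrm{Tor}^{\F[\mathbb N]}(\F,\F)$, with basis the empty partition and $(1)$. Hence the inclusion is a quasi-isomorphism on the associated graded.
\end{proof}

\section{The Boundaries of the Moduli Spaces}

\begin{definition}
A \textit{word} for a domain $D$ is a factorization of $D$ into rectangles and annuli. An annulus used as a letter is written $\bub A$ and called a bubble. The \textit{sign} of a word is the sum of the signs of its letters, where $s\bub{H_j}=1$ and $s\bub{V_j}=0$.
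\end{definition}

Every index $2$ domain $E$ has exactly two words, and they have opposite signs. Let $I_E$ be an edge joining them. For any $D$, let $\Gamma(D)$ be the graph on the words for $D$ with two kinds of edges:
\begin{itemize}
\item \textit{exchanges} $uI_Ev$, which replace one word for $E$ by the other;
\item \textit{slides}, which join $u\bub ARv$ to $uR\bub Av$.
\end{itemize}
Here $u$ and $v$ are words, possibly empty.

Suppose that $D$ has index $3$. Every vertex of $\Gamma(D)$ then has valence two, and $\Gamma(D)$ is the union of circles $\partial\M(D)$ described in (M1). Let $b(D)$ be the number of circles modulo $2$; this defines $b\in\A_3$. We orient the circles by the following rules:
\begin{equation}\label{eqorient}
\begin{gathered}
I_ER\text{ runs from sign $0$ to sign $1$},\qquad RI_E\text{ runs from sign $1$ to sign $0$},\\
\text{a slide runs from $R\bub A$ to $\bub AR$ if their sign is $0$, and backwards otherwise.}
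\end{gathered}
\end{equation}
Each vertex has one incoming and one outgoing edge, so the rules are consistent.

\begin{lemma}\label{lemeuler}
We have
\[\delta_1b=m^2+\sum_{\{A,A'\}}AA',\]
where the sum is over unordered pairs of annuli, with $A=A'$ allowed.
\end{lemma}

\begin{proof}
Let $D$ have index $4$. Form a complex $\Sigma$ by attaching a disk to $\Gamma(D)$ along
\begin{enumerate}
\item[(a)] each circle of $\Gamma(D')R$, for each factorization $D=D'*R$;
\item[(b)] each circle of $R\,\Gamma(D')$, for each factorization $D=R*D'$;
\item[(c)] the boundary of the square $I_E\times I_{E'}$, for each factorization $D=E*E'$ into index $2$ domains.
\end{enumerate}
The edges $I_ERS$, $RI_ES$ and $RSI_E$ each lie on two disks, of types (c) and (a), (a) and (b), and (b) and (c), respectively. The remaining edges are the slides, $\bub AI_E$ and $I_E\bub A$, and each of these lies on one disk. The link of a vertex with zero, one or two bubbles is, respectively, a triangle, a path of length two, or a single edge. So $\Sigma$ is a compact surface with boundary.

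The surface is orientable. By $(\ref{eqorient})$, we can orient the disks of type (a) so that $I_ERS$ runs from sign $0$ to sign $1$ and $RI_ES$ runs from $1$ to $0$. Likewise, orient type (b) so that $RI_ES$ runs from $0$ to $1$ and $RSI_E$ from $1$ to $0$. Orient the squares so that the edges $uI_{E'}$ run from $0$ to $1$ and the edges $I_Ev$ from $1$ to $0$. Each interior edge is then traversed once in each direction. It follows that $\chi(\Sigma)$ has the parity of the number of boundary circles.

We count both numbers modulo $2$, writing an element of $\A_4$ for its coefficient at $D$. The closed squares are disjoint, so together they contribute $m^2$ to $\chi(\Sigma)$. The cells outside them are the $\rho W\rho$ vertices $R\bub AS$, two slides at each such vertex, the $\rho m\rho$ edges $RI_ES$, and the $\delta_1b$ disks of types (a) and (b). Using $(\ref{eqbasic})$,
\[\chi(\Sigma)=m^2+\rho(W+m)\rho+\delta_1b=m^2+W(W+m)+\delta_1b.\]

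Each factorization $D=A*E$, where $A$ is an annulus and $E=R*S=R'*S'$ is not, gives one boundary circle, with vertices
\[\bub ARS,\quad R\bub AS,\quad RS\bub A,\quad R'S'\bub A,\quad R'\bub AS',\quad \bub AR'S'.\]
There are $W(W+m)$ of these. The rest of the boundary consists of the paths
\[\bub A\bub{A'},\quad \bub ARS,\quad R\bub AS,\quad RS\bub A,\quad \bub{A'}\bub A,\]
one for each factorization $D=A*A'$ into annuli, where $A'=R*S$. These paths form one circle for each unordered pair $\{A,A'\}$. Equating the two counts proves the lemma.
\end{proof}

Our combinatorial version of the obstruction is
\[\omega=b+\sum_jV_j\rho+q(\rho+s)\in\A_3.\]

\begin{prop}\label{propomega}
We have $\delta_1\omega=\sum_jW_j\omega_j$, where $\omega_j=V_j+\sum_{k>j}W_k$. Each $\omega_j$ is a cocycle cohomologous to $V_1$.
\end{prop}

\begin{proof}
By $(\ref{eqbasic})$ and $\delta_1\rho=0$, we have $\delta_1\omega=\delta_1b+q^2$. Since annuli are central, $m^2+q^2=\sum_jH_j^2$. Lemma \ref{lemeuler} gives
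\[\delta_1\omega=\sum_jH_j^2+\sum_j(H_j^2+H_jV_j+V_j^2)+\sum_{j<k}W_jW_k=\sum_jW_jV_j+\sum_{j<k}W_jW_k.\]
The last assertion follows from $(\ref{eqnu})$.
\end{proof}

\section{The Coherence Condition}

We now glue rows to columns. An \textit{interval} will mean either an edge $I_E$ with $E$ not an annulus, or the union of the edges $I_{H_j}$ and $I_{V_j}$ at one generator, joined at their bubble ends. The two ends of an interval are words $RS$ of opposite signs. For $f\in\A_2$, let $f(I)$ be the sum of the values of $f$ on the one or two domains making up $I$.

Call a set $Z$ of index $3$ domains \textit{saturated} if
\[H_j*R\in Z\iff V_j*R\in Z\qquad\text{for all $j$ and $R$.}\]
Viewed as chains, the saturated sets form the annihilator of the subspace $\sum_jW_j\A_1\subset\A_3$. For such a set, take the union of the graphs $\Gamma(D)$ with $D\in Z$, delete the slides, and identify the letters $\bub{H_j}$ and $\bub{V_j}$. The result $\Gamma(Z)$ is a union of circles, made of edges $RI$ and $IR$ with $I$ an interval.

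\begin{lemma}\label{lemglue}
For a saturated set $Z$ and $f\in\A_2$,
\begin{equation}\label{eqLOS}
\#\{\text{circles of }\Gamma(Z)\}+\sum_{RI}f(I)+\sum_{IR}\bigl(1+s(R)+f(I)\bigr)=(\omega+\delta_1f)(Z),
\end{equation}
where the sums are over the edges of $\Gamma(Z)$.
\end{lemma}

\begin{proof}
By $(\ref{eqorient})$, the slides of $\bub{H_j}$ and of $\bub{V_j}$ past a given rectangle have opposite directions. Deleting such a pair and identifying their ends is therefore an oriented saddle move, which changes the number of circles by one. So the number of circles is $(b+\sum_jV_j\rho)(Z)$ modulo $2$. Each interval contains exactly one edge $I_E$ with $q(E)=1$, so the terms $1+s(R)$ add up to $(q(\rho+s))(Z)$. The terms $f(I)$ add up to $(\delta_1f)(Z)$.
\end{proof}

Let $\ob$ be the restriction of $\ob_2$ to $K_*$, so that $\ob_\emptyset\in\A_3$ records its values on the triples without bubbles. Put
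\[B=\delta_1\A_2+\sum_jW_j\A_1.\]
By $(\ref{eqkoszul})$, this is the space of components $(\delta\phi)_\emptyset$ of coboundaries of $2$-cochains.

\begin{lemma}\label{lemgeom}
We have $\ob_\emptyset+\omega\in B$.
\end{lemma}

\begin{proof}
It suffices to find $h\in\A_2$ with $\ob_\emptyset(Z)=(\omega+\delta_1h)(Z)$ for all saturated $Z$. By (M1), the collars of the $\partial\M(D)$ with $D\in Z$ glue along the slides. This gives a framed cobordism from the union of the $\partial'\M(D)$ to $\Gamma(Z)$. So $\ob_\emptyset(Z)$ is the class of $\Gamma(Z)\subset\partial(\R_+^2)\times\R^{3d}$ with its product framing. We will show that this class is the left side of $(\ref{eqLOS})$ for a suitable $f=h$.

A framed curve in Euclidean space determines a path in $\mathit{SO}$. The columns are the unit tangent vector, signed to make the determinant positive, followed by the frame. A framed circle is null-cobordant exactly when its loop does not lift to a loop in $\mathit{Spin}$.

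Let $e_0$ be the unit vector along the initial factor $\R_+$ or $\R$, and let $e_i$ be the first unit vector of the $i$th copy of $\R^d$. The Clifford products $t_i=e_0e_i\in\mathit{Spin}$ anticommute with each other. Right multiplication by $t_i$ negates the two columns indexed by $e_0$ and $e_i$. At an end $RS$ of a framed interval $I\subset\R_+\times\R^{2d}$, choose the lift $t_2^{s(S)}t_1^{s(R)}$. Set $h(I)=0$ if the path of $I$ lifts to a path between its two chosen lifts, and $h(I)=1$ otherwise. Take any $h\in\A_2$ with these values.

Straighten $\partial(\R_+^2)$ into the $e_0$-axis, with the edges $RI$ on the positive side. At a vertex $R_1R_2R_3$ with signs $s_1,s_2,s_3$, choose the lift $t_3^{s_3}t_2^{s_2}t_1^{s_1}$. The class of a circle is $1$ plus the number of its edges which fail to join the chosen lifts.

The path along $R_1I$ is the path of $I$, placed in the second and third copies of $\R^d$ and multiplied on the right by $t_1^{s_1}$. This edge contributes $h(I)$. The path along $IR_3$ is obtained from that of $I$ in two steps. We conjugate by the reflection in $e_0$, which sends each $t_i$ to $-t_i$, and then multiply on the right by $t_3^{s_3}$. These steps send
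\[t_2^{s_2}t_1^{s_1}\longmapsto(-1)^{(1+s_3)(s_1+s_2)}\,t_3^{s_3}t_2^{s_2}t_1^{s_1}.\]
Since $s_1+s_2$ differs at the two ends of $I$, this edge contributes $1+s_3+h(I)$. Lemma \ref{lemglue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmno}]
Suppose that a coboundary agrees with $\ob_2$ on the triples without bubbles. Then $\ob_\emptyset\in B$, so $\omega\in B$ by Lemma \ref{lemgeom}. Write $\omega=\delta_1h+\sum_jW_jg_j$. Applying $\delta_1$ and Proposition \ref{propomega} gives
\[\sum_jW_j(\omega_j+\delta_1g_j)=0.\]
Since $n\geq3$, Lemma \ref{lemrigid} shows that each $\omega_j$ is a coboundary. But $[\omega_j]=[V_1]\neq0$.
\end{proof}

\begin{remark}
Theorem \ref{thmno} conflicts with the values listed in \cite[Lemma 7.2]{T2}, and two problems with that computation can be seen directly. First, in Type 3.3c the three decompositions $RST$, $RTS$, $TRS$ are given the same three signs, which the sign rule forbids.

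Second, the cases $j<k$ and $j>k$ of the Type 3.2b triple $(V_j,\vec e_k,(1))$ are treated as symmetric. Their loops agree except along the edge with two bubbles, where two frame vectors trade places and the direction of travel is reversed. Trading the vectors is a half-turn, whose lifts to $\mathit{Spin}$ square to $-1$, so the two values differ. The vertical case of Type 3.2c, which enters the evaluation of $\ob_2$ on $H_3(\CDP_*)$, is also left to analogy there. Our proofs do not use this remark.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmtwist}]
Let $\pi\colon\CDP_*\to\CDP_{*-2}$ remove one copy of $V_1$ from the domain, giving zero when this is impossible. It commutes with each of the four types of differential. Let $\Theta$ be the $1$-cochain with value $|\OO(R)|$ on a rectangle $R$ and value $N$ on $(c_x,N\vec e_j,(N))$. It is a cocycle: its value is $1+1$ on the boundary of an annulus, it is $N+M+(N+M)$ on the boundary of a partition $(N,M)$, and the terms pair off in all other cases.

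Thus $\vartheta=\Theta\circ\pi$ is a $3$-cocycle. Similarly, the indicator function $v$ of the triples $(V_1,0,0)$ is a $2$-cocycle, being the composite of $\pi$ with the augmentation. For $f^t=f+ctv$ with $c\in\F$, the left side of the equation in Definition \ref{deftwist} is $(\delta f+c\vartheta)(T)$. So we need $\ob_2+c\vartheta$ to be a coboundary for some $c$. By (M2) and Lemma \ref{lemK}, we may check this on $K_*$, where the only nonzero components of $\vartheta$ are
\[\vartheta_\emptyset=V_1\theta,\qquad\vartheta_{\{j\}}=V_1.\]

We simplify $\ob$ using $(\ref{eqkoszul})$ and Proposition \ref{prophom}. By (M3), $\ob_J=0$ for $|J|=3$. The components with $|J|=2$ are then cocycles in $\A_1$, so after adding a coboundary to $\ob$ they vanish. The components with $|J|=1$ are then cocycles in $\A_2$, so after adding another coboundary, $\ob_{\{j\}}=c_jV_1$ with $c_j\in\F$.

These changes preserve $\ob_\emptyset$ modulo $B$. By Lemma \ref{lemgeom}, we may write $\ob_\emptyset=\omega+\delta_1h+\sum_jW_jg_j$. The equation $(\delta\ob)_\emptyset=0$ becomes
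\[\sum_jW_j(\omega_j+\delta_1g_j+c_jV_1)=0.\]
By Lemma \ref{lemrigid}, the classes $(1+c_j)[V_1]$ coincide, so the $c_j$ have a common value $c$. (For $n\geq3$ the lemma gives $c=1$.) Now $\ob+c\vartheta$ has only a component in $\A_3$. This component is a cocycle, and hence a coboundary by Proposition \ref{prophom}.
\end{proof}

\section{The Framed 1-Flow Category}

We recall the definition from \cite[Section 3.1]{LOS}, in the case where the $1$-dimensional moduli spaces have no closed components. We write products in the order in which their factors are traversed.

\begin{definition}
A \textit{framed $1$-flow category} has a finite graded set of objects. It has a finite set of points $\M(a,a')$ when $|a|-|a'|=1$. When $|a|-|a'|=2$, it has a finite union of intervals $\M(a,a')$, whose ends are the composable pairs of points from $a$ to $a'$. Each point $R$ has a sign $s(R)\in\F$, and the two ends of an interval have opposite total signs. Each interval $I$ has a frame $f(I)\in\F$.

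When $|a|-|a'|=3$, the products $RI$ and $IR$ from $a$ to $a'$ form a union of circles. The left side of $(\ref{eqLOS})$, computed for these circles, is required to vanish.
\end{definition}

By \cite[Theorem 3.13]{LOS}, such a category has a linear operation $Sq^2$ on its mod $2$ cohomology, given by an explicit finite formula.

\begin{proof}[Proof of Theorem \ref{thmflow}]
Put $g_j=\nu_{j1}+\sum_{k\geq j}\nu_{kk}$. By $(\ref{eqnu})$, we have $\delta_1g_j=\omega_j+V_1$. Consider the linear system
\begin{equation}\label{eqsystem}
\delta_1f=\omega+V_1\theta+\sum_jW_jg_j,\qquad f\in\A_2.
\end{equation}
By Proposition \ref{propomega}, the coboundary of its right side is
\[\sum_jW_j\omega_j+V_1W+\sum_jW_j(\omega_j+V_1)=0.\]
So Proposition \ref{prophom} provides a solution $f$. The right side is computed by listing the words of the index $3$ domains, and $f$ is then found by Gaussian elimination.

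Take the monomials $U^{\vec k}x$ as objects, with their Maslov gradings. A domain $D$ from $x$ to $y$ leads from $U^{\vec k}x$ to $U^{\vec k+\OO(D)}y$, and lowers the grading by its index. The points are the rectangles, with signs $s$, and the intervals are those of Section 5. Give an interval $I$ starting at $U^{\vec k}x$ the frame
\[(f+|\vec k|V_1)(I).\]

Let $a=U^{\vec k}x$ and $|a|-|a'|=3$. The set $Z$ of domains from $a$ to $a'$ is saturated, since $\OO(H_j)=\OO(V_j)$, and the circles to be checked are $\Gamma(Z)$. In an edge $IR$, the interval starts at $a$. In an edge $RI$, its initial exponent is larger by $|\OO(R)|$, which adds $|\OO(R)|V_1(I)$ to its frame. By Lemma \ref{lemglue} and $\delta_1V_1=0$, the sum which must vanish is
\[(\omega+\delta_1f+\theta V_1)(Z)=\sum_j(W_jg_j)(Z)=0.\]

The minus and plus complexes use the objects with $\vec k\geq0$ and $\vec k\leq0$, and the hat complex also sets some $k_j$ to zero. In each case, a bounded range of gradings contains finitely many objects. Any object lying between two retained objects is retained, so the check above is unchanged. For the associated graded of the Alexander filtration, we keep only the domains missing the $X$ markings. These contain no annulus, so $Z$ is still saturated. The formula of \cite{LOS} now computes $Sq^2$ for each version.
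\end{proof}

\section{An Example}

Consider the $2\times2$ grid, labelled as in \cite[Section 10]{T2}. Its squares, counterclockwise from the lower left, are $R_1,\dots,R_4$, with $O_1\in R_1$ and $O_2\in R_3$. The rectangles $R_1,R_3$ go from $x$ to $y$, and $R_2,R_4$ go from $y$ to $x$. Take $s=R_3+R_4$, and abbreviate $R_i*R_j*R_k$ to $ijk$.

There are twelve domains of index $3$, and each has $b=1$. We find
\[\omega=121+212+141+232+343+434+123+214,\]
together with $\theta=R_1+R_3$, $g_1=R_3$ and $g_2=R_3+R_4$. The system $(\ref{eqsystem})$ becomes
\[\delta_1f=121+212+214+232+234+323,\]
and $f=R_1R_2+R_3R_2$ is a solution.

The cohomology of $\GC^-$ has a basis $\varphi_0,\varphi_1,\dots$, where $\varphi_j$ is the sum of the duals of the objects $U^{\vec k}y$ with $|\vec k|=j$. To evaluate $Sq^2\varphi_j$ on $U^{\vec k}y$ with $|\vec k|=j-1$, the formula of \cite{LOS} matches $R_1$ with $R_3$. This joins the two intervals leaving that object into one circle. The matched points have opposite signs, so the value is $1$ plus the sum of the two frames, which is $1+(j-1)$. Hence
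\[Sq^2\varphi_j=j\,\varphi_{j-1}\qquad(j\geq1).\]
The square is alternately nonzero and zero, as it is on the cohomology of $\mathbb{CP}^\infty$.

\end{document}
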